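\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PT}{\mathbb{P}TS}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Dulac's problem for piecewise analytic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Limit cycles, Dulac's problem, Filippov systems, subanalytic sets}
\subjclass[2020]{34C07, 34A36, 32B20, 37C27}

\begin{abstract}
An analytic vector field on a compact surface has finitely many limit cycles, by the theorem of \'Ecalle and Ilyashenko. Models with switching, friction or contact are only piecewise analytic, and their limit cycles could accumulate where the equations lose regularity. We prove that they do not. Every piecewise analytic Filippov system on a compact surface has finitely many limit cycles, crossing or sliding, with no restriction on its equilibria, on its tangencies, or on the singularities of its switching set. This follows from a finiteness theorem for arbitrary subanalytic line fields, which also covers equations containing radicals. The proof is a reduction to the classical non-accumulation theorem. Examples illustrate the effect of an equilibrium on the switching set, and the failure of the result for smooth switching curves.
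\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dulac's problem asks whether a single vector field on a surface can have infinitely many limit cycles. For smooth fields it can. For analytic fields on compact surfaces, and for polynomial fields in the plane, it cannot: after Dulac's incomplete argument \cite{Dulac}, proofs were published by \'Ecalle \cite{Ecalle} and Ilyashenko \cite{Il91}; see \cite{Il02} for the history. Uniform bounds have recently been announced for polynomial fields of given degree \cite{OpenAI} and for generic smooth families on the sphere \cite{Gulkanov}. All of these results concern vector fields that are smooth everywhere.

Our subject is the same question for systems
\begin{equation}\label{eq:pw}
\dot x=X_i(x)\quad\text{for } x\in D_i,\qquad i=1,\dots,r,
\end{equation}
where the fields $X_i$ are analytic and the zones $D_i$ are bounded by analytic arcs. On the boundaries the motion follows Filippov's convention \cite{Filippov}. A sequence of limit cycles of \eqref{eq:pw} could approach a corner or a cusp of the switching set, a tangency of high order, or a degenerate equilibrium lying on a boundary. It could also approach a closed path through several such points.

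Finiteness is known in special situations. Around certain monodromic points of the switching set the return map is analytic, so that limit cycles cannot accumulate there \cite{Filippov,CGP,NS}. For two linear fields separated by a straight line, the number of crossing limit cycles is uniformly bounded \cite{CFN}. In the other direction, there are lower bounds for piecewise polynomial systems \cite{AN}, and two linear fields can have arbitrarily many limit cycles if the switching curve is allowed to oscillate \cite{BrM,NP}. The closest general work is that of Dolich and Speissegger \cite{DS}. They decompose any planar vector field definable in an o-minimal structure into cells, and reformulate the finiteness of its limit cycles in model-theoretic terms, without deciding it. We know of no earlier proof of finiteness for the whole class \eqref{eq:pw}.

We give such a proof, and we do so for the larger class of subanalytic line fields. The surface is cut into finitely many cells, and each cell is desingularised separately. The resulting models do not fit together analytically, but the transitions between them are convergent Puiseux series. Every such series is a composition of passage maps of analytic saddles. The return map along a limit of cycles is therefore also the return map of a polycycle of an \emph{analytic} vector field, on another surface, and the classical theorem applies to it.

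The tools are classical. Counting intersections of a leaf with subanalytic transversals goes back to Khovanskii \cite{Khov} and Moussu and Roche \cite{MR}, and is used in \cite{DS}. The bound on the combinatorial length of disjoint cycles is Kneser's argument \cite{Kneser}. Building a polycycle by gluing sectors is a familiar device in work on Dulac's problem. We use the theorem of \'Ecalle and Ilyashenko and give no new proof of it. Like that theorem, our results concern individual systems and provide no explicit bound.

\hyperref[sec:results]{Section~\ref*{sec:results}} states the results, and Section~\ref{sec:examples} gives three examples. Section~\ref{sec:prelim} collects the known facts that we need. The proofs are in Section~\ref{sec:proofs}, apart from the gluing construction, which is in the appendix.

\section{Overview of results}\label{sec:results}

Throughout, $S$ is a compact real-analytic surface without boundary, not necessarily orientable. We write $\PT$ for the bundle of its tangent lines. Planar systems are included by regarding $\R^2$ as a subset of the sphere.

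\subsection{Subanalytic line fields}

Only the direction of the motion matters for the main result.

\begin{definition}\label{def:field}
A subanalytic line field on $S$ is a pair $(D,\ell)$, where $D\subset S$ is open and $\ell:D\to\PT$ is an analytic section whose graph $\ell(D)$ is a subanalytic subset of $\PT$. The maximal integral curves of $\ell$ in $D$ are called leaves.
\end{definition}

The set $D$ is then subanalytic. No continuity is required at its boundary. Cycles are allowed to cross that boundary, and to have corners or cusps there.

\begin{definition}\label{def:cycle}
A cycle of $(D,\ell)$ is a simple closed curve $\gamma\subset S$ such that $\gamma\setminus D$ is finite and $\gamma\cap D$ is a $C^1$ curve tangent to $\ell$. It is a limit cycle if some neighbourhood of $\gamma$ contains no other cycle.
\end{definition}

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
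For every subanalytic line field on $S$ there is a finite set $V\subset S$ such that only finitely many limit cycles are disjoint from $V$. In particular, every family of pairwise disjoint limit cycles is finite.
\end{theorem}

The set $V$ contains the points at which cycles may branch. In the two applications below we count the limit cycles through such points as well.

\subsection{Filippov systems}

A \emph{piecewise analytic system} on $S$ consists of disjoint open subanalytic sets $D_1,\dots,D_r$ with dense union, and of analytic vector fields $X_i$ defined on neighbourhoods of $\overline{D_i}$. Its switching set is $\Sigma=S\setminus\bigcup_iD_i$. A solution is an absolutely continuous curve satisfying, almost everywhere,
\begin{equation}\label{eq:filippov}
\dot x\in\operatorname{conv}\{X_i(x):\ x\in\overline{D_i}\}.
\end{equation}

\begin{definition}\label{def:closed}
A closed trajectory is the image of a $T$-periodic solution of \eqref{eq:filippov} that is injective on $[0,T)$ and consists of finitely many arcs, each lying, apart from its endpoints, in one zone or in $\Sigma$. It is a limit cycle of the system if some neighbourhood of it contains no other closed trajectory.
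\end{definition}

This includes crossing, sliding and grazing cycles, and cycles through singular points of $\Sigma$.

\begin{theorem}\label{thm:filippov}
Every piecewise analytic system on $S$ has finitely many limit cycles.
\end{theorem}

Consequently a piecewise analytic system in $\R^2$, with a locally finite family of subanalytic zones, has finitely many limit cycles in each compact set: replace the field by zero outside a large disc. If the zones are finitely many semialgebraic sets and the fields are polynomial, the number is finite in the whole plane. Indeed, after multiplication by a common power of $(1+\|x\|^2)^{-1}$, all the fields extend analytically to the sphere.

\subsection{Continuous fields}

Theorem~\ref{thm:main} does not require the pieces of the field to extend analytically across their boundaries. It therefore applies to equations containing fractional powers or other algebraic functions.

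\begin{theorem}\label{thm:continuous}
Let $X$ be a continuous vector field, with unique solutions, on an open subset of $S$. Suppose that $\{\R X(x):X(x)\ne0\}$ is a subanalytic subset of $\PT$. Then $X$ has finitely many isolated periodic orbits. In particular, this holds for every locally Lipschitz semialgebraic vector field on $\R^2$.
\end{theorem}

\section{The theory in practice: three examples}\label{sec:examples}

\subsection{Example: a node on the switching set}

An analytic polycycle never turns at a node, but a piecewise analytic one can. Let one zone be the wedge $-x<y<0$, carrying the field
\[
\dot x=x,\qquad \dot y=2y-x^2 .
\]
The origin is a hyperbolic node, and $y/x^2+\log x$ is a first integral. The orbit entering the wedge at $(s,0)$ leaves it at $(t,-t)$, where
\[
s=t\,e^{-1/t}.
\]
In analytic systems, flat passage maps like this one are produced by non-hyperbolic equilibria, and they are the source of the main difficulty of Dulac's problem. Here they appear although the equilibrium is hyperbolic. So assuming that the equilibria of the $X_i$ are hyperbolic does not exclude them.

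\subsection{Example: an oscillator with Hertzian contact}

Consider
\[
\ddot x+f(x,\dot x)+k\max\{x,0\}^{3/2}=0,
\]
with $f$ a polynomial. The field in the half-plane $x>0$ has no analytic extension across $x=0$ when $k\neq0$. It is, however, semialgebraic and of class $C^1$ on $\R^2$. By Theorem~\ref{thm:continuous} the oscillator has finitely many limit cycles, for every $f$ and $k$.

\subsection{A counter-example with a smooth switching curve}

The hypothesis on the zones cannot be weakened to smoothness. The following example is in the spirit of \cite{BrM,NP}. Let $g(x)=e^{-1/x}\sin(1/x)$ for $x>0$ and $g(x)=0$ for $x\le0$, and take
\[
(\dot x,\dot y)=(-y,x)\ \text{ for } y<g(x),\qquad
(\dot x,\dot y)=(-2y,x)\ \text{ for } y>g(x).
\]
The two fields preserve $x^2+y^2$ and $x^2+2y^2$, respectively. For small $\rho>0$, the orbit of $(-\rho,0)$ crosses the switching curve at the point $(x,g(x))$ with $x>0$ and $x^2+g(x)^2=\rho^2$. It returns to $(-\rho',0)$, where $\rho'^2=\rho^2+g(x)^2$. Each small positive zero of $g$ thus gives a limit cycle, and there are infinitely many.

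\section{Preliminaries}\label{sec:prelim}

The facts in this section are known. We supply arguments in two places, where we need a particular formulation.

\subsection{Subanalytic sets}

We work in compact real-analytic manifolds. A \emph{Puiseux germ} is a germ at $0^+$ of the form
\begin{equation}\label{eq:puiseux}
t\longmapsto h(t^{1/q})^p ,
\end{equation}
where $p,q$ are positive integers and $h$ is analytic at $0$, with $h(0)=0$ and $h'(0)>0$. These are exactly the convergent Puiseux series with positive leading coefficient and positive leading exponent. They form a group under composition.

The following properties can be found in \cite{BM,Hardt,vdDM}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Subanalytic sets are preserved by Boolean operations, closure, and images and preimages under analytic maps. They have finitely many connected components, all subanalytic. The boundary of an open subanalytic subset of a surface has dimension at most one.
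\item\label{S2} A compact analytic surface has a finite triangulation by subanalytic simplices, compatible with any given finite family of subanalytic sets.
\item\label{S3} (Uniformization.) A compact subanalytic set of dimension two is the image of a compact analytic surface, possibly disconnected, under an analytic map.
\item\label{S4} A compact subanalytic set $\Gamma$ of dimension at most one is a finite graph whose open edges are analytic arcs. Near each point $p$ it is a finite union of \emph{half-branches}, that is, images of injective maps $c:[0,\delta)\to\Gamma$, analytic also at $0$, with $c(0)=p$. Two such parametrisations of the same half-branch differ by a Puiseux germ.
\item\label{S5} A subanalytic map on an open subset of a surface is analytic outside a closed subanalytic set of dimension at most one. The points at which a subanalytic arc is tangent to a field of lines with subanalytic graph form a finite union of points and arcs.
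\end{enumerate}

\subsection{Foliations and their singular points}

A \emph{foliation} $\F$ on an analytic surface is given locally by analytic vector fields with coprime components, which agree up to non-vanishing factors. Its singular points are isolated. Near a regular point it has an analytic first integral with non-zero differential, and the term \emph{local first integral} will refer to such a function. The holonomy along a compact path in a leaf is a germ of analytic diffeomorphism, expressed in local first integrals at the two ends.

We use the following consequence of the Poincar\'e--Bendixson theorem.
\begin{enumerate}[label=(R)]
\item\label{R} A foliation without singular points on an open disc is orientable and has no closed leaf. Each of its leaves meets each connected transversal at most once.
\end{enumerate}

A singular point is \emph{elementary} if its linear part has a non-zero eigenvalue $\lambda_1$. It is \emph{reduced} if, in addition, $\lambda_2/\lambda_1$ is not a positive rational number.

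\begin{lemma}\label{lem:resolution}
Let $\F$ be a foliation on a compact analytic surface $N$, and let $\Gamma\subset N$ be compact and subanalytic, of dimension at most one. After finitely many blow-ups at singular points, every singular point is elementary with real eigenvalues, and every half-branch of the preimage of $\Gamma$ at a singular point is invariant.
\end{lemma}

\begin{proof}
By Seidenberg's theorem \cite{Seidenberg,IY}, finitely many blow-ups make all singular points reduced. Replace $\Gamma$ by its preimage. Recall that a reduced point has exactly two formal separatrices, which are smooth and transverse. Blowing it up gives an invariant exceptional curve with two reduced singular points, one for each separatrix. If the eigenvalues are not real, neither of these two points is real. We may thus assume that all eigenvalues are real, and further blow-ups create no new non-invariant half-branches.

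Take one of the finitely many half-branches of $\Gamma$ at singular points. Blow up its endpoint repeatedly, for as long as that endpoint is singular. Suppose this never stops. Eventually the half-branch lies on a smooth analytic curve transverse to the last exceptional curve, which is one of the two separatrices. From then on the curve passes through all the infinitely near points of the other separatrix. It has the same Taylor series as that separatrix, so it is invariant. Hence finitely many blow-ups move every non-invariant half-branch away from the singular points.
\end{proof}

\subsection{Dulac maps and the non-accumulation theorem}

Consider a hyperbolic sector of an elementary singular point. Let $c^-$ and $c^+$ be analytically parametrised transversals that cross its two separatrices at $t=0$ and enter the sector for $t>0$. For small $t>0$, an arc of a leaf runs through the sector from $c^-(t)$ to $c^+(\Delta(t))$. We call this arc the \emph{traversal} with parameter $t$. The germ of $\Delta$ at $0^+$ is a \emph{Dulac map}. Its inverse is a Dulac map too.

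An isolated elementary singular point $q$ with real eigenvalues is a topological saddle, node or saddle-node \cite{DLA}. These phase portraits give the following property.
\begin{enumerate}[label=(L)]
\item\label{L} Given a neighbourhood $U$ of $q$, one can choose transversals for the finitely many hyperbolic sectors so that all traversals lie in $U$ and are pairwise disjoint. For every $x\ne q$ close enough to $q$, either a half-leaf from $x$ tends to $q$ without leaving $U$, or $x$ lies on a traversal. In the second case the parameter of the traversal tends to $0$ as $x\to q$.
\end{enumerate}

A \emph{polycycle} of a vector field is a closed chain of finitely many singular points and orbits, each orbit leading from one singular point to the next.

\begin{theorem}[\'Ecalle \cite{Ecalle}, Ilyashenko \cite{Il91}]\label{thm:EI}
Let $X$ be an analytic vector field on a real-analytic surface. Every polycycle of $X$ whose singular points are isolated and elementary has a neighbourhood containing no limit cycle.
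\end{theorem}

The two published proofs are independent; Yeung \cite{Yeung} has pointed out a gap in the argument of \cite{Il91}. Our use of Theorem~\ref{thm:EI} is confined to the next proposition.

\begin{proposition}\label{prop:group}
Let $\G$ be the group of germs at $0^+$ generated by Dulac maps and Puiseux germs. If $F\in\G$ has a sequence of positive fixed points tending to $0$, then $F$ is the identity germ.
\end{proposition}

\begin{proof}
For $\lambda>0$, the saddle $\dot x=x$, $\dot y=-\lambda y$ takes $(t,1)$ to $(1,t^\lambda)$. So every positive power is a Dulac map. Taking $\lambda=1$ and reparametrising the second transversal, we see that the germ $h$ in \eqref{eq:puiseux} is a Dulac map as well. Therefore $F$ is a composition of Dulac maps.

By Lemma~\ref{lem:gluing} in the appendix, $F$ is the return map of a polycycle as in Theorem~\ref{thm:EI}. It is analytic on an interval $(0,\delta)$. If it were not the identity, its fixed points in that interval would be isolated. They would then give limit cycles in every neighbourhood of the polycycle, contradicting Theorem~\ref{thm:EI}.
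\end{proof}

\section{Proof of theorems}\label{sec:proofs}

\subsection{Auxiliary results: cells and their models}\label{sec:cells}

Fix a subanalytic line field $(D,\ell)$ with $D\ne\emptyset$. We first give each piece of it an analytic model.

\begin{lemma}\label{lem:model}
There is a subanalytic triangulation of $S$, compatible with $D$, with the following property. For each open triangle $C\subset D$ there are a compact analytic surface $N$, a foliation $\F$ on $N$, an analytic map $\pi:N\to S$ and an open subanalytic set $\tilde C\subset N$ such that:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\F$ has no singular point in $\tilde C$, and $\pi:\tilde C\to C$ is a diffeomorphism taking $\F$ to $\ell$;
\item\label{M2} each singular point $q$ of $\F$ is elementary with real eigenvalues, and has an open neighbourhood $U_q$ in which $\partial\tilde C\setminus\{q\}$ is a union of invariant arcs, possibly empty.
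\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{S3}, the closure of $\ell(D)$ is the image of an analytic map $\rho:N_0\to\PT$, where $N_0$ is a compact surface. Let $\pi$ be $\rho$ followed by the projection to $S$. As $\ell$ is continuous, $\rho=\ell\circ\pi$ on $\pi^{-1}(D)$.

The critical values of $\pi$ form a compact subanalytic set $Z$, of dimension at most one by Sard's theorem. Triangulate $S$ compatibly with $D$ and $Z$. Let $C\subset D$ be an open triangle. It is disjoint from $Z$, so $\pi^{-1}(C)\to C$ is a proper surjective local diffeomorphism, hence a covering. Since $C$ is simply connected, any component $\tilde C$ of $\pi^{-1}(C)$ is mapped diffeomorphically onto $C$. Fix one, and let $N$ be the component of $N_0$ containing it.

In a chart $(x,y,p)$ of $\PT$, where $p$ is the slope, consider the form $dy-p\,dx$. Forms from different charts agree up to non-vanishing factors. On $\tilde C$ their pull-backs by $\rho$ do not vanish, and define the line field $\pi^*\ell$. Since $N$ is connected, the pull-backs do not vanish identically on any open subset of $N$. Dividing them locally by the greatest common divisor of their coefficients gives a foliation satisfying \ref{M1}.

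Now apply Lemma~\ref{lem:resolution} to $\Gamma=\partial\tilde C$, and compose $\pi$ with the blow-ups. These take place outside $\tilde C$, so \ref{M1} is preserved. The new boundary of $\tilde C$ lies in the preimage of the old one, which gives \ref{M2}.
\end{proof}

We call the open triangles contained in $D$ \emph{cells}, and fix a model for each. The sets $U_q$ in a model may be taken pairwise disjoint. Note that $\pi(\partial\tilde C)=\partial C$, by \ref{M1} and compactness.

By \ref{S4} and \ref{S5}, there is a finite set $E_C\subset\partial\tilde C$ such that each component of $\partial\tilde C\setminus E_C$ is an analytic arc with three properties: it contains no singular point; it is either invariant or everywhere transverse to $\F$; and $\pi$ is either constant or injective on it. Define $V\subset S$ to be the finite set consisting of
\begin{itemize}
\item the vertices of the triangulation;
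\item the points of $\pi(E_C)$, for all cells $C$;
\item the images of the arcs on which $\pi$ is constant, for all cells $C$.
\end{itemize}
The points of $V$ divide the edges of the triangulation into finitely many open arcs, which we call \emph{sides}.

Let $x\in\partial C\setminus V$. Its preimage in $\partial\tilde C$ is finite. It is also the intersection of the closures of the lifts of a decreasing sequence of half-discs around $x$ in $C$, so it is non-empty and connected. It is therefore a single point. Thus $\pi$ identifies $\overline C\setminus V$ homeomorphically with its preimage in the closure of $\tilde C$.

Under this identification a side of $C$ lies in one component of $\partial\tilde C\setminus E_C$, and $\tilde C$ borders it from one side only. There are two cases. If the side is \emph{invariant} for $C$, no leaf of $C$ ends on it. If it is \emph{transverse} for $C$, exactly one half-leaf of $C$ ends at each of its points. Orient the leaves of $C$ by \ref{R}. Each transverse side is then entirely an entrance or entirely an exit.

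\begin{lemma}\label{lem:normal}
A cycle disjoint from $V$ is a finite union of arcs, each of which is a leaf of a cell joining two different transverse sides. Consecutive arcs lie in the two cells adjacent to their common endpoint. Two cycles disjoint from $V$ are equal or disjoint.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a cycle. We first show that it meets the edges in a finite set. This is part of Definition~\ref{def:cycle} for edges outside $D$. Suppose that $\gamma$ meets a side $e\subset D$ at a point $x$, and let $C$ be an adjacent cell. If $w$ is a local first integral of $\ell$ at a point of $e$, then $w\circ\pi$ is a non-constant analytic function of a local first integral of $\F$.

If $e$ were invariant for $C$, each such $w$ would be locally constant on $e$, so $e$ would lie in a leaf. The set $\gamma\cap D$ is a union of whole leaves, being open and closed in each leaf. So $\gamma$ would contain $e$ and its endpoints, which belong to $V$. Hence $e$ is transverse. Then $x$ is an isolated zero of $w-w(x)$ on $e$, and so an isolated point of $\gamma\cap e$. Finiteness follows by compactness.

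The rest of $\gamma$ lies in cells, and by \ref{R} it is not a closed leaf of a cell. So it consists of finitely many leaves, each going from an entrance to an exit. At a point of a side, each of the two adjacent triangles contains at most one half-leaf. Thus $\gamma$ passes from one triangle to the other, and its continuation is unique. This also proves the last assertion.
\end{proof}

\subsection{Auxiliary results: the length of a cycle}

Write $|\gamma|$ for the number of arcs in Lemma~\ref{lem:normal}. A cycle may visit the same cell many times, so a bound on $|\gamma|$ needs an argument.

\begin{lemma}\label{lem:length}
The number $|\gamma|$ is bounded over all cycles disjoint from $V$.
\end{lemma}

\begin{proof}
Pairwise disjoint one-sided curves have independent classes in $H_1(S;\mathbb Z/2)$, because their intersection matrix is the identity. There are thus only finitely many one-sided cycles disjoint from $V$, and we disregard them.

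The \emph{type} of an arc consists of its cell and the two sides that it joins. Let $\tau$ be the number of possible types. It suffices to show that $|\gamma|$ takes at most $2\tau$ values on any finite family of two-sided cycles disjoint from $V$.

In such a family, the arcs of a given type are disjoint, and so linearly ordered across their cell. Two consecutive ones bound a quadrilateral, together with two segments of sides. No other arc enters this quadrilateral, since it would have to join the same two sides. Hence the endpoints of consecutive arcs are adjacent among all the crossing points of the family on a side. Call a cycle \emph{extreme} if it contains the first or the last arc of some type. At most $2\tau$ cycles are extreme.

Suppose that $\gamma$ is not extreme, and that an arc of a cycle $\gamma'$ is consecutive to an arc of $\gamma$. Follow the two arcs to their adjacent endpoints. The next arc of $\gamma$ has a consecutive arc on each of its sides. The one on the side of $\gamma'$ starts at the adjacent point, so it is the next arc of $\gamma'$. The two cycles therefore run alongside each other indefinitely. Both are two-sided, so each stays on a fixed side of the other. Adjacency then gives a bijection between their crossing points, and $|\gamma'|=|\gamma|$.

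Starting from any arc of any cycle $\gamma$, move through consecutive arcs of its type until an extreme cycle is first reached. The length does not change on the way. So every value of $|\gamma|$ is attained by an extreme cycle.
\end{proof}

\subsection{Auxiliary results: passage through a cell}

A leaf of a cell joining two transverse sides is, in the model, a compact arc transverse to $\partial\tilde C$ at both ends. Nearby leaves of the cell join nearby points of the same sides. We call the resulting correspondence between endpoints the \emph{passage map} near that leaf.

\begin{lemma}\label{lem:passage}
Let $c$ and $c'$ parametrise half-branches of the boundary of a cell $C$. Let $\alpha_n$ be leaves of $C$ joining points $c(t_n)\notin V$ to points $c'(t'_n)\notin V$, where $t_n,t'_n\to0^+$. Then there are a subsequence and a germ $F\in\G$ such that, for every $n$ in the subsequence, $F(t_n)=t'_n$ and the passage map near $\alpha_n$ is $c(t)\mapsto c'(F(t))$.
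\end{lemma}

\begin{proof}
We work in the model of $C$ and pass to subsequences freely. Each $\alpha_n$ lifts to a compact arc $\tilde\alpha_n$ of a leaf of $\F$, with endpoints $a_n,b_n\in\partial\tilde C$. These endpoints lie on transverse arcs, so by \ref{M2} they are outside all the sets $U_q$. We may assume that they converge to points $a$ and $b$, which are regular.

\emph{The two ends.} We may assume that all $a_n$ lie on one half-branch of $\partial\tilde C$ at $a$, parametrised by $\tilde c$. The analytic arc $\pi\circ\tilde c$ lies in $\partial C$ and contains the points $c(t_n)$. Near $0$ it therefore parametrises the same half-branch as $c$, and by \ref{S4} the two parameters differ by a Puiseux germ.

Let $u$ be a local first integral with $u(a)=0$. The analytic function $u\circ\tilde c$ is not constant, because $\tilde c$ is transverse to $\F$ at $a_n$. Changing the sign of $u$ if necessary, we find that $u=P(t)$ on the half-branch, with $P$ a Puiseux germ. In the same way there are a local first integral $v$ with $v(b)=0$ and a Puiseux germ $P'$ such that $v=P'(t')$ on a half-branch containing the points $b_n$.

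\emph{Bounded intersections.} Let $\sigma\subset N$ be a compact analytic segment transverse to $\F$. By \ref{S1}, the set $\sigma\cap\tilde C$ has a finite number $k_\sigma$ of components. Applying \ref{R} in $\tilde C$, and allowing for the endpoints, gives
\begin{equation}\label{eq:rolle}
\#(\tilde\alpha_n\cap\sigma)\le k_\sigma+2\qquad\text{for all } n.
\end{equation}

\emph{The singular parts.} Choose transversals at each singular point $q$ as in \ref{L}, with $U=U_q$. By \eqref{eq:rolle}, the number of traversals contained in $\tilde\alpha_n$ is bounded. We may assume that they occur in the same sectors, in the same order and in the same directions for all $n$, and that their parameters converge. Retain those whose parameter tends to $0$. Let $\Delta_1,\dots,\Delta_k$ be their Dulac maps, taken in the direction of travel; possibly $k=0$. Removing the interiors of these traversals from $\tilde\alpha_n$ leaves arcs $\beta_{n,0},\dots,\beta_{n,k}$.

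\emph{The regular parts.} No half-leaf from a point of $\tilde\alpha_n$ can remain in $U_q$, since both endpoints of $\tilde\alpha_n$ are outside $U_q$. By \ref{L}, points of $\tilde\alpha_n$ that tend to $q$ must therefore lie on traversals whose parameters tend to $0$. It follows that the arcs $\beta_{n,j}$ stay in a fixed compact set of regular points.

Cover this set by finitely many compact analytic flow boxes. A component of the intersection of $\tilde\alpha_n$ with a box either contains an endpoint of $\tilde\alpha_n$ or crosses the middle transversal of the box. By \eqref{eq:rolle} the number of components is bounded. So the arcs $\beta_{n,j}$ have bounded length in a fixed Riemannian metric on $N$.

We may now assume that, for each $j$, the arcs $\beta_{n,j}$ converge to a compact path in a leaf, possibly constant. Let $h_j$ be the holonomy along that path, written in the coordinates $u$, $v$ and the parameters of the transversals. It is a germ of analytic diffeomorphism fixing $0$, and for large $n$ it gives the holonomy along $\beta_{n,j}$. It is increasing, because it takes a positive sequence tending to $0$ to a positive sequence.

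For large $n$, the passage map near $\alpha_n$ is consequently given by
\[
F=(P')^{-1}\circ h_k\circ\Delta_k\circ h_{k-1}\circ\dots\circ\Delta_1\circ h_0\circ P ,
\]
which belongs to $\G$.
\end{proof}

\subsection{Finiteness for line fields: proof of Theorem~\ref{thm:main}}

Take the set $V$ of Section~\ref{sec:cells}. Suppose that there are infinitely many distinct limit cycles $\gamma_n$ disjoint from $V$. By Lemma~\ref{lem:normal} they are pairwise disjoint. By Lemma~\ref{lem:length} we may pass to a subsequence in which they all have the same number $m$ of arcs and visit the same cells $C_1,\dots,C_m$ in the same cyclic order.

Let $x_{n,j}$ be the point at which $\gamma_n$ enters $C_j$, with $j$ taken modulo $m$. For fixed $j$ these points are distinct. Passing to a further subsequence, we may write
\[
x_{n,j}=c_j(t_{n,j}),\qquad t_{n,j}\to0^+,
\]
where $c_j$ parametrises a half-branch of the edge common to $C_{j-1}$ and $C_j$.

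Apply Lemma~\ref{lem:passage} to $j=1,\dots,m$ in turn. We obtain germs $F_j\in\G$ that describe the passage maps near the arcs of $\gamma_n$, with $F_j(t_{n,j})=t_{n,j+1}$. The germ
\[
F=F_m\circ\dots\circ F_1\in\G
\]
fixes every $t_{n,1}$. By Proposition~\ref{prop:group}, it is the identity.

Fix a large $n$ and take $t\ne t_{n,1}$ close to $t_{n,1}$. Starting from $c_1(t)$, follow the leaves through $C_1,\dots,C_m$. Since $F(t)=t$, the path closes. Its $m$ crossing points are close to those of $\gamma_n$, hence distinct, so it is a simple closed curve. It is a cycle different from $\gamma_n$, and it lies in any prescribed neighbourhood of $\gamma_n$ once $t$ is close enough to $t_{n,1}$. This contradicts the assumption that $\gamma_n$ is a limit cycle.

Finally, at most $\#V$ members of a pairwise disjoint family can meet $V$. This gives the second assertion. \qed

\subsection{Filippov systems: proof of Theorem~\ref{thm:filippov}}

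The switching set $\Sigma$ is compact and subanalytic, of dimension at most one. Choose a finite set $W\subset\Sigma$ such that each component of $\Sigma\setminus W$ is an analytic open arc, and each of the two adjacent fields is either everywhere tangent or everywhere transverse to it. A vanishing vector counts as tangent.

Call such an arc \emph{crossing} if one adjacent field points from its zone towards the arc and the other points from the arc into its zone. Let $A$ be the union of $W$ and all the other arcs. The set $A$ is closed. Outside $A$, solutions of \eqref{eq:filippov} are unique in both directions of time, and none runs along a crossing arc.

\subsubsection{Limit cycles disjoint from $A$}

These are pairwise disjoint, by uniqueness. Define a subanalytic line field by
\[
D=\bigcup_i\{x\in D_i:X_i(x)\ne0\},\qquad \ell=\R X_i\ \text{ on } D\cap D_i .
\]
A closed trajectory $\gamma$ disjoint from $A$ is a cycle of $(D,\ell)$. It has a neighbourhood contained in the union of $D$ and the crossing arcs. Exactly two half-leaves end at each point of this neighbourhood, one arriving and one departing. So every cycle of $(D,\ell)$ in the neighbourhood is a closed trajectory. If $\gamma$ is a limit cycle of the system, it is therefore a limit cycle of $(D,\ell)$. By Theorem~\ref{thm:main} there are finitely many.

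\subsubsection{Limit cycles meeting $A$}

Let $\gamma$ be such a limit cycle. We call the components of $\gamma\setminus A$ \emph{connections}. Near each endpoint a connection is an orbit of one of the fields $X_i$, and its germ there determines it. Consequently, over all closed trajectories, at most $2r\,\#W$ connections have an endpoint in $W$. We claim that every connection of $\gamma$ is of this kind.

Suppose instead that a connection leaves a non-crossing arc $e$ at a point $a$ and reaches a non-crossing arc $e'$ at a point $b$. It leaves $e$ transversally, because a field that is everywhere tangent to $e$ leaves $e$ invariant. Since $e$ is not crossing, neither adjacent field points towards it. So $\gamma$ arrives at $a$ along $e$.

Let $X_i,X_j$ be the fields adjacent to $e$, and let $\nu_i,\nu_j$ be their normal components with respect to a common co-orientation. Either they have opposite signs, or exactly one of them is zero. The only vector in \eqref{eq:filippov} tangent to $e$ is then
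\[
Y=\frac{\nu_jX_i-\nu_iX_j}{\nu_j-\nu_i},
\]
which is analytic along $e$. As $\gamma$ reaches $a$ in finite time, $Y(a)\ne0$. The same argument with time reversed applies at $b$: the connection reaches $e'$ transversally, and $\gamma$ continues along $e'$, following an analytic field that does not vanish at $b$.

Choose $a'\in\gamma\cap e$ slightly before $a$, and leave $e$ at $a'$ into the same zone. All the intersections with $\Sigma$ along the original connection are transverse. So the new solution stays close to that connection and reaches $e'$ at a point $b'$ near $b$. From $b'$ it moves along $e'$ and rejoins $\gamma$.

The new connection is disjoint from the connections of $\gamma$, by uniqueness. Near $a$ and $b$ the curve $\gamma$ consists only of the arcs just described. We have thus obtained another closed trajectory in an arbitrarily small neighbourhood of $\gamma$. This contradiction proves the claim.

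Every limit cycle meeting $A$ therefore lies in the union of $\Sigma$ with a fixed finite set of connections. Each of these connections meets $\Sigma$ finitely often, and they are pairwise disjoint. The union is a finite graph, which contains only finitely many simple closed curves. \qed

\subsection{Continuous fields: proof of Theorem~\ref{thm:continuous}}

The open set $\Omega$ on which $X$ is defined and non-zero is subanalytic, being the projection of the graph of $\ell=\R X$. By \ref{S5} there is a compact subanalytic set $\Gamma\supset\partial\Omega$, of dimension at most one, such that $\ell$ is analytic on $D=\Omega\setminus\Gamma$. Choose a finite set $W\subset\Gamma$ such that each component of $\Gamma\setminus W$ is an analytic open arc of one of three kinds: disjoint from $\Omega$; contained in $\Omega$ and everywhere tangent to $X$; or contained in $\Omega$ and everywhere transverse to $X$.

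Periodic orbits are pairwise disjoint, so only finitely many meet $W$. A periodic orbit meeting a tangent arc contains the whole arc, and hence meets $W$. Any other periodic orbit meets $\Gamma$ only in transverse arcs, and only finitely often. It is therefore a cycle of $(D,\ell)$.

Such an orbit has a neighbourhood contained in the union of $D$ and the transverse arcs. By uniqueness of solutions, every cycle of $(D,\ell)$ in that neighbourhood is a periodic orbit of $X$. Thus the isolated periodic orbits that avoid $W$ are pairwise disjoint limit cycles of $(D,\ell)$, and Theorem~\ref{thm:main} shows that there are finitely many.

For a semialgebraic field on $\R^2$, take $S$ to be the sphere. Stereographic projection is semialgebraic, so the graph of $\ell$ is a semialgebraic, and hence subanalytic, subset of $\PT$. \qed

\appendix

\section{Realisation of a composition of Dulac maps}

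\begin{lemma}\label{lem:gluing}
Every composition $\Delta_m\circ\dots\circ\Delta_1$ of Dulac maps is the return map of a polycycle, with isolated elementary singular points, of an analytic vector field on a real-analytic surface.
\end{lemma}

\begin{proof}
The identity is a Dulac map, so we may assume that $m\ge2$. Let $\Delta_i$ be defined by a vector field $X_i$, a singular point $q_i$ and transversals $c_i^\pm$. Choose the sign of $X_i$ so that its flow $\varphi_i^s$ goes from $c_i^-$ to $c_i^+$. For small $\delta>0$, the maps
\[
\psi_i^\pm(s,t)=\varphi_i^s\bigl(c_i^\pm(t)\bigr),\qquad |s|,|t|\le\delta,
\]
are analytic embeddings with disjoint images, and they take $\partial/\partial s$ to $X_i$. Let $B_i^\pm$ be the images of the open square.

Let $K_i$ be the compact arc, formed by $q_i$ and the two separatrices, that joins $\psi_i^-(\delta,0)$ to $\psi_i^+(-\delta,0)$. For small $\delta$ it meets the two closed boxes only at its endpoints. Choose an open neighbourhood $O_i$ of $K_i$ that meets the closure of $B_i^-$ only where $s>0$ and $|t|<\delta$, and the closure of $B_i^+$ only where $s<0$ and $|t|<\delta$. Put $M_i=B_i^-\cup O_i\cup B_i^+$.

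In the disjoint union of the $M_i$, make the identifications
\[
\psi_i^+(s,t)\sim\psi_{i+1}^-(s,t),\qquad |s|,|t|<\delta,
\]
with $i$ taken modulo $m$. The boundary points of $B_i^+$ in $M_i$ have $s=-\delta$, whereas those of $B_{i+1}^-$ in $M_{i+1}$ have $s=\delta$. The graph of each identification is therefore closed, and the quotient is a Hausdorff analytic surface.

The fields $X_i$ agree on the overlaps, where they all equal $\partial/\partial s$. They define an analytic vector field on the quotient, for which the outgoing separatrix of $q_i$ is the incoming separatrix of $q_{i+1}$. These separatrices form a polycycle. Since $c_i^+(t)$ is identified with $c_{i+1}^-(t)$, its return map on the positive half of $c_1^-$ is $\Delta_m\circ\dots\circ\Delta_1$.
\end{proof}

\end{document}
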